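\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\title[Entropy and Lyapunov exponents via standard maps]{Topological Entropy and Lyapunov Exponents:\\ a short proof via standard maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainclly}[mainthm]{Corollary}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\dw}{\operatorname{Diff}^1_{\omega}(M)}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
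We give a short proof of Catalan's formula for the topological entropy of a $C^1$-generic symplectic diffeomorphism that is not partially hyperbolic. The proof needs no homoclinic tangency, no equalization of Lyapunov exponents and no linearization. After two explicit perturbations, a rescaled return map is close to a product of standard maps, and each factor contributes one Lyapunov exponent to the entropy.
\end{abstract}

\maketitle

\section{Introduction}

The complexity of a dynamical system can be estimated by counting its orbits, or by measuring how fast nearby orbits separate. Counting leads to the {\it topological entropy}
$$
h_{top}(f)=\lim_{\delta\to0}\limsup_{k\to\infty}\frac1k\log r(k,\delta),
$$
where $r(k,\delta)$ is the largest size of a set of points, any two of which become more than $\delta$ apart within $k$ iterates. Separation leads to the {\it Lyapunov exponents}, the growth rates $\lim\frac1k\log\|Df^k(x)v\|$ of nonzero tangent vectors. Catalan \cite{C} proved that for generic symplectic diffeomorphisms without partial hyperbolicity, the exponents of the periodic orbits determine the entropy. The purpose of this note is to prove his theorem more simply.

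We first fix the setting. Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, and let $\dw$ be the group of its symplectic $C^1$ diffeomorphisms, with the $C^1$ topology. A diffeomorphism is {\it partially hyperbolic} if it preserves a dominated splitting $TM=E^s\oplus E^c\oplus E^u$ in which $E^s\neq0$ is uniformly contracted and $E^u\neq0$ is uniformly expanded. The Anosov case $E^c=0$ is allowed. Periods are always minimal periods. For a periodic point $p$ of $f$, let $S(p,f)$ be the sum of its positive Lyapunov exponents, with multiplicity, and put
$$
S(f)=\sup\{S(p,f):\ p\text{ is a hyperbolic periodic point of }f\},
$$
with the convention $\sup\emptyset=0$.

\begin{mainthm}[Catalan \cite{C}]\label{entropy}
For every $f$ in a residual subset of $\dw$, either $f$ is partially hyperbolic or
$$
h_{top}(f)=S(f).
$$
\end{mainthm}

The argument also gives the two other results of \cite{C}, which concern the regularity of the entropy. A compact hyperbolic set is called {\it basic} if it is the maximal invariant set in one of its neighborhoods. Put
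$$
H(f)=\sup\{h_{top}(f|\Lambda):\ \Lambda\text{ is a basic hyperbolic set of }f\}.
$$

\begin{mainthm}[\cite{C}]\label{horseshoes}
For every $f$ in a residual subset of $\dw$, either $f$ is partially hyperbolic or $h_{top}(f)=H(f)$.
\end{mainthm}

\begin{mainclly}[\cite{C}]\label{cor}
The diffeomorphisms that are not limits of partially hyperbolic ones form a nonempty open subset of $\dw$. At a generic point of this subset, $h_{top}\colon\diff^1(M)\to\R$ is lower semicontinuous.
\end{mainclly}

On surfaces, the inequality $h_{top}\geq S$ is due to Newhouse \cite{N} and the equality to Catalan and Tahzibi \cite{CT}. In higher dimension, lower bounds by a single exponent were obtained in \cite{CT,CH}. We know of two proofs of Theorem \ref{entropy}, and both follow Newhouse in unfolding a homoclinic tangency. The construction in \cite{C} yields $n$ times the {\it smallest} positive exponent. One therefore first makes the positive exponents nearly equal, using linear systems with transitions. One then creates a tangency along $n$ directions, linearizes, flattens the tangency into a disc of homoclinic points, and perturbs this disc. Buzzi, Crovisier and Fisher \cite{BCF1} independently proved a more general, local result, which also covers non-symplectic maps and which we do not reprove. They too equalize exponents and create tangencies, with tools developed in the companion paper \cite{BCF2}.

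We avoid all of these steps. Take a long periodic orbit that spends most of its time near a given hyperbolic orbit and also passes near an elliptic point. There, small rotations add up to any unitary matrix. By the singular value decomposition, the derivative of the return map can thus be turned into $(x,y)\mapsto(-\Sigma y,\Sigma^{-1}x)$, where $\Sigma=\diag(\sigma_1,\dots,\sigma_n)$ records the stretching along the orbit. Composed with the shear $(x,y)\mapsto(x,y-\eps\sin x)$, this linear map becomes, in the coordinates $x$ and $w=\Sigma y$,
$$
(x_i,w_i)\mapsto(\eps\sigma_i\sin x_i-w_i,\ x_i),\qquad i=1,\dots,n.
$$
These are $n$ uncoupled standard maps. The $i$-th has a horseshoe whose number of symbols is proportional to $\eps\sigma_i$. Their entropies add, however different the $\sigma_i$ may be.

Several ingredients are borrowed. The shear is Newhouse's snake, in the $n$-dimensional form used in \cite{C}. Exchanging expanded and contracted directions by small rotations is the device of Ma\~n\'e and Bochi \cite{B} for lowering exponents. The horseshoe of the standard map is found as in Aubry and Abramovici \cite{AA}. The upper bound follows the scheme of Abdenur, Bonatti and Crovisier \cite{ABC}, as in \cite{CT,C}, with a linear lemma that produces hyperbolic orbits directly.

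Besides textbook material, we quote three results: the ergodic closing lemma, the generic density of homoclinic points, and the existence of elliptic points (Theorems \ref{closing}, \ref{arbc} and \ref{elliptic}). None of them concerns entropy, and the proof in \cite{C} takes all three as inputs as well: the first through \cite{ABC}, the second directly, and the third in the form of \cite[Proposition 5.3]{HT}.

Section \ref{s.main} derives Theorem \ref{entropy} from Propositions \ref{turn} and \ref{snake}. Theorem \ref{horseshoes} and Corollary \ref{cor} follow in Section \ref{s.regularity}. The two propositions are proved in Sections \ref{s.turn} and \ref{s.snake}.

\section{Proof of Theorem \ref{entropy}}\label{s.main}

Hyperbolic periodic orbits persist under $C^1$ perturbation, with continuously varying exponents. Basic hyperbolic sets persist with conjugate dynamics; see \cite{KH} for this and the other facts on hyperbolic sets used below. Hence the finite functions $S$ and $H$ are lower semicontinuous, and their continuity points are residual in $\dw$. Since $H\leq h_{top}$, Theorem \ref{entropy} reduces to the next two statements.

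\begin{theorem}\label{upper}
If $f$ is a continuity point of $S\colon\dw\to\R$, then $h_{top}(f)\leq S(f)$.
\end{theorem}

\begin{theorem}\label{lower}
For every $f$ in a residual subset of $\dw$, either $f$ is partially hyperbolic or $H(f)\geq S(f)$.
\end{theorem}

We use the following notation. Write $\R^{2n}=\R^n\times\R^n$ and $J(x,y)=(-y,x)$. The orthogonal matrices in the symplectic group $\Sp(2n)$ form the unitary group $\U(n)$, which contains $J$. For $x\in\R^n$, $\sin x$ is taken coordinatewise. Let $\sigma_1(P)\geq\dots\geq\sigma_{2n}(P)$ be the singular values of a matrix $P$. Every $P\in\Sp(2n)$ has a Cartan decomposition
\begin{equation}\label{cartan}
P=K_1\Delta K_2,\qquad K_1,K_2\in\U(n),\qquad \Delta(x,y)=(\Sigma x,\Sigma^{-1}y),
\end{equation}
where $\Sigma=\diag(\sigma_1(P),\dots,\sigma_n(P))$ and $\sigma_n(P)\geq1$. The largest Jacobian of $P$ on an $n$-dimensional subspace is $\|{\wedge^n}P\|=\det\Sigma$.

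We give $M$ a Riemannian metric compatible with $\omega$; the theorems do not depend on this choice. A {\it frame} at $q$ is a symplectic linear isometry $\R^{2n}\to T_qM$. Every frame is the derivative at $0$ of a Darboux chart centered at $q$, and we call such charts {\it adapted}. The open ball of radius $\rho$ about $0$ is denoted by $B_\rho$.

The perturbations that we construct all come from one cut-off. Item (a) below is the symplectic form of Franks' lemma \cite{F}.

\begin{lemma}\label{pert}
For every neighborhood $\mathcal W$ of the identity in $\dw$ there is $\eps\in(0,1)$ with the following properties.
\begin{itemize}
\item[(a)] Let $X\subset M$ be finite and, for each $q\in X$, let $R_q$ be a symplectic automorphism of $T_qM$ with $\|R_q-I\|\leq\eps$. Then some $\phi\in\mathcal W$ satisfies $\phi(q)=q$ and $D\phi(q)=R_q$ for all $q\in X$.
\item[(b)] In any adapted chart, for every small enough $\rho>0$ and every $s>0$, some $\theta_s\in\mathcal W$ is supported in $B_{3\rho}$ and equals $(x,y)\mapsto(x,\,y-\eps s\sin(x/s))$ on $B_\rho$.
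\end{itemize}
\end{lemma}

\begin{proof}
Fix a smooth function $\beta$ that is supported in $B_3$ and equals $1$ on $B_2$. Let $G\colon\R^{2n}\to\R$ be smooth, with $G(0)=0$, $DG(0)=0$ and $\|D^2G\|\leq2\eps$. Then $\|DG(z)\|\leq2\eps|z|$ and $|G(z)|\leq\eps|z|^2$. So the Hessian of $\beta(z/\rho)G(z)$ is bounded by $C\eps$, where $C$ depends only on $\beta$. The time-one map $\theta$ of this Hamiltonian is supported in $B_{3\rho}$ and satisfies $\|D\theta-I\|\leq\exp(C\eps)-1$. If $\exp(2\eps)\leq2$, the trajectories of $G$ starting in $B_\rho$ stay in $B_{2\rho}$ up to time one, so $\theta$ agrees on $B_\rho$ with the time-one map of $G$.

Transport $\theta$ to $M$ by an adapted chart. The chart is isometric at the origin, so the resulting map lies in $\mathcal W$ if $\eps$ is small in terms of $\mathcal W$ alone and $\rho$ is small in terms of $\mathcal W$ and the chart. The same holds if this is done in finitely many disjoint balls at once.

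For (a), take at each $q$ the quadratic Hamiltonian of the linear vector field $\log R_q$, whose norm is at most $2\eps$. For (b), take $G=\eps s^2\sum_i(1-\cos(x_i/s))$, whose equations of motion are $\dot x=0$, $\dot y=-\eps s\sin(x/s)$.
\end{proof}

We will use twice that a product of two matrices within $\eps/3$ of $I$ is within $\eps$ of $I$.

\subsection{Proof of Theorem \ref{upper}}
We need Ma\~n\'e's ergodic closing lemma \cite{M}, whose symplectic version is due to Arnaud \cite{A}.

\begin{theorem}[Ergodic closing lemma]\label{closing}
Let $\mu$ be an invariant probability measure of $f\in\dw$. For $\mu$-almost every $x$ there are $g_m\to f$ in $\dw$ and periodic points $y_m$ of $g_m$, of periods $\tau_m$, such that
$$
\max_{0\leq i\leq\tau_m}d\big(g_m^i(y_m),f^i(x)\big)\to0.
$$
\end{theorem}

The next lemma will make the closed orbit hyperbolic without losing any growth.

\begin{lemma}\label{linear}
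For every $\eta>0$ there is $\tau_0$ with the following property. Given $\tau\geq\tau_0$ and $A_1,\dots,A_\tau\in\Sp(2n)$, there are $R_i\in\Sp(2n)$ with $\|R_i-I\|\leq\eta$ such that $R_\tau A_\tau\cdots R_1A_1$ is hyperbolic, and its Jacobian on its unstable space is at least $\|{\wedge^n}(A_\tau\cdots A_1)\|$.
\end{lemma}

\begin{proof}
Let $O=\{K\in\U(n):\|K-I\|\leq\eta/2\}$. We first find $b>0$, depending only on $n$ and $\eta$, such that for each $Q\in\Sp(2n)$ there is $K\in O$ with
\begin{equation}\label{radius}
\text{spectral radius of }{\wedge^n}(KQ)\ \geq\ b\,\|{\wedge^n}Q\|.
\end{equation}
The polynomials of degree at most $n$ in the matrix entries restrict to a finite-dimensional space of functions on $\U(n)$. Since $\U(n)$ is a connected analytic manifold, $\max_O|\cdot|$ is a norm on this space, and is therefore equivalent to $\max_{\U(n)}|\cdot|$. The function $K\mapsto\tr{\wedge^n}(KQ)$ belongs to the space. If $Q=K_1\Delta K_2$ as in \eqref{cartan}, its value at $K=K_2^{-1}K_1^{-1}$ is $\tr{\wedge^n}\Delta\geq\|{\wedge^n}Q\|$. The modulus of the trace is at most $\binom{2n}{n}$ times the spectral radius, so \eqref{radius} follows.

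Now put $P=A_\tau\cdots A_1$ and $a=1+\eta/2$. By \eqref{cartan}, there is a Lagrangian subspace $L_0$ on which $P$ has the singular values $\sigma_1(P),\dots,\sigma_n(P)$. Let $L_i=A_iL_{i-1}$. Let $T_i$ multiply $L_i$ by $a$ and the Lagrangian subspace $L_i^\perp=JL_i$ by $a^{-1}$. Then $T_i$ is symplectic and $\|T_i-I\|\leq\eta/2$. The product $Q=T_\tau A_\tau\cdots T_1A_1$ equals $a^\tau P$ on $L_0$, so
$$
\sigma_j(Q)\geq a^\tau\sigma_j(P)\geq a^\tau\qquad(1\leq j\leq n).
$$
Choose $K$ by \eqref{radius}, and order the eigenvalues of $KQ$ so that $|\nu_1|\geq\dots\geq|\nu_{2n}|$. Then
$$
|\nu_1\cdots\nu_n|\geq b\,\sigma_1(Q)\cdots\sigma_n(Q),\qquad
|\nu_1\cdots\nu_{n-1}|\leq\|{\wedge^{n-1}}(KQ)\|=\sigma_1(Q)\cdots\sigma_{n-1}(Q).
$$
As soon as $ba^\tau>1$, we get $|\nu_n|>1$ and $|\nu_1\cdots\nu_n|\geq\|{\wedge^n}P\|$. The other $n$ eigenvalues are the inverses of these, so $KQ$ is hyperbolic. Take $R_i=T_i$ for $i<\tau$, and $R_\tau=KT_\tau$.
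\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By the variational principle, it suffices to prove $h_\mu(f)\leq S(f)$ for an ergodic measure $\mu$ of positive entropy. The exponents of $\mu$ are symmetric about $0$, so the sum of the positive ones is the sum of the $n$ largest. By Oseledets' theorem and Ruelle's inequality \cite{R}, almost every $x$ thus satisfies
\begin{equation}\label{ruelle}
\lim_{k\to\infty}\frac1k\log\|{\wedge^n}Df^k(x)\|\geq h_\mu(f).
\end{equation}
Fix such an $x$ that is not periodic and to which Theorem \ref{closing} applies. Since $f^{\tau_m}(x)\to x$, we have $\tau_m\to\infty$.

Let $\mathcal U$ be a neighborhood of $f$. Choose a neighborhood $\mathcal W$ of the identity with $\mathcal W\circ g_m\subset\mathcal U$ for all large $m$, and take $\eps$ from Lemma \ref{pert}. Choose a frame at each point of the orbit of $y_m$. For $0\leq i\leq\tau_m$, choose at $f^i(x)$ a frame nearest to the one at $g_m^i(y_m)$. Let $A_i$ and $A_i'$ be the matrices of $Df(f^{i-1}(x))$ and $Dg_m(g_m^{i-1}(y_m))$ in these frames. As $Df$ is uniformly continuous and $g_m\to f$, for large $m$ we have $\|A_i(A_i')^{-1}-I\|\leq\eps/3$ for all $1\leq i\leq\tau_m$.

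Apply Lemma \ref{linear} to the $A_i$ with $\eta=\eps/3$. Lemma \ref{pert}(a) gives $\phi_m\in\mathcal W$ that fixes each $g_m^i(y_m)$ and has derivative $R_iA_i(A_i')^{-1}$ there. The derivatives of $\phi_m\circ g_m\in\mathcal U$ along the orbit of $y_m$ are the $R_iA_i$. So this orbit is hyperbolic, and
$$
S(\phi_m\circ g_m)\geq\frac1{\tau_m}\log\|{\wedge^n}Df^{\tau_m}(x)\|.
$$
By \eqref{ruelle}, $\sup_{\mathcal U}S\geq h_\mu(f)$. Since $\mathcal U$ is arbitrary and $S$ is continuous at $f$, we obtain $S(f)\geq h_\mu(f)$.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}
We use two generic properties. The {\it homoclinic class} of a hyperbolic periodic point is the closure of the set of transverse intersections of the stable and unstable manifolds of its orbit. A point $e$ of period $r$ is {\it elliptic} if the eigenvalues of $Df^r(e)$ are all simple, non-real and of modulus one.

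\begin{theorem}[Arnaud, Bonatti and Crovisier \cite{ArBC}]\label{arbc}
For every $f$ in a residual subset of $\dw$, the homoclinic class of each hyperbolic periodic point is $M$.
\end{theorem}

\begin{theorem}[Saghin and Xia \cite{SX}; see also \cite{HT,CH}]\label{elliptic}
Every $f$ in a residual subset of $\dw$ is partially hyperbolic or has an elliptic periodic point.
\end{theorem}

Let $\Sigma=\diag(\sigma_1,\dots,\sigma_n)$ have positive entries, the least of which we denote by $\min\Sigma$. We say that a point $q$ of period $\tau$ for $g$ is a {\it quarter turn with stretch $\Sigma$} if, in some frame at $q$,
$$
Dg^\tau(q)(x,y)=(-\Sigma y,\ \Sigma^{-1}x).
$$
The first of the following propositions creates quarter turns, and the second converts their stretch into entropy. We state them here and prove them in Sections \ref{s.turn} and \ref{s.snake}.

\begin{proposition}\label{turn}
Let $p$ be a hyperbolic periodic point of $f\in\dw$. Suppose that its homoclinic class contains a point $e$ of period $r$ such that $Df^r(e)$ is an isometry. Then for every neighborhood $\mathcal W$ of the identity there are $\phi_m\in\mathcal W$ such that $\phi_m\circ f$ has a quarter turn of period $\tau_m$ and stretch $\Sigma_m$, where
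$$
\tau_m\to\infty,\qquad\min\Sigma_m\to\infty,\qquad\liminf_{m\to\infty}\frac1{\tau_m}\log\det\Sigma_m\geq S(p,f).
$$
\end{proposition}

\begin{proposition}\label{snake}
For every neighborhood $\mathcal W$ of the identity there is $c>0$ with the following property. If $g\in\dw$ has a quarter turn of period $\tau$ and stretch $\Sigma$, with $\min\Sigma\geq1/c$, then some $\theta\in\mathcal W$ satisfies
$$
H(g\circ\theta)\geq\frac1\tau\log\det(c\Sigma).
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $f$ be a continuity point of $H$ that lies in the residual sets of Theorems \ref{arbc} and \ref{elliptic} and is not partially hyperbolic. It has an elliptic point $e$, of period $r$. The space $T_eM$ splits into $\omega$-orthogonal invariant planes, and in a suitable symplectic basis $Df^r(e)$ rotates each of them. Choose the compatible metric on $M$ so that this basis is orthonormal. Then $Df^r(e)$ is an isometry.

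Let $p$ be any hyperbolic periodic point; its homoclinic class contains $e$. Given a neighborhood $\mathcal U$ of $f$, choose a neighborhood $\mathcal W$ of the identity with $\mathcal W\circ f\circ\mathcal W\subset\mathcal U$. For large $m$, the two propositions give $\phi_m,\theta_m\in\mathcal W$ with
$$
H(\phi_m\circ f\circ\theta_m)\geq\frac1{\tau_m}\log\det\Sigma_m+\frac{n\log c}{\tau_m}.
$$
Since $c$ does not depend on $m$, we get $\sup_{\mathcal U}H\geq S(p,f)$. By the continuity of $H$ at $f$, it follows that $H(f)\geq S(p,f)$. Now take the supremum over $p$.
\end{proof}

\section{Regularity of topological entropy}\label{s.regularity}

\begin{proof}[Proof of Theorem \ref{horseshoes}]
For a generic $f$ that is not partially hyperbolic, Theorems \ref{upper} and \ref{lower} give $h_{top}(f)\leq S(f)\leq H(f)\leq h_{top}(f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Lemma \ref{pert}(a) produces a diffeomorphism with an elliptic fixed point. Such a point persists in $\dw$ and excludes partial hyperbolicity, so the open set in question is nonempty. On all of $\diff^1(M)$, the function $H$ is lower semicontinuous and $H\leq h_{top}$. Thus $h_{top}$ is lower semicontinuous wherever it equals $H$, and Theorem \ref{horseshoes} applies.
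\end{proof}

\section{Rotations near an elliptic point: proof of Proposition \ref{turn}}\label{s.turn}

We first show that any long periodic orbit passing near $e$ can be made a quarter turn. Then we choose the orbits.

\medskip
\noindent{\it Step 1: the perturbation.}
Take $\eps$ from Lemma \ref{pert} and an integer $N\geq3\pi/\eps$. Fix a continuous field of frames near $e$, and let $A\in\U(n)$ be the matrix of $Df^r(e)$. Choose an open neighborhood $V$ of $e$, disjoint from the orbit of $p$, so small that the following holds for all $q\in V$. The points $f^{jr}(q)$, $0\leq j\leq N$, lie in the domain of the frames, and the matrices $A_j$ of $Df^r$ at $f^{(j-1)r}(q)$ satisfy
$$
\|AA_j^{-1}-I\|\leq\eps/3\qquad(1\leq j\leq N).
$$

Let $q\in V$ be periodic, of period $\tau>Nr$, and let $P$ be the matrix of $Df^{\tau-Nr}$ at $f^{Nr}(q)$. Thus $Df^\tau(q)=PA_N\cdots A_1$. Write $P=K_1\Delta K_2$ as in \eqref{cartan}, and put
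$$
W=K_2^{-1}JK_1^{-1}\in\U(n).
$$
Diagonalizing $WA^{-N}$ over $\mathbb C$, we find $Z\in\U(n)$ with $Z^N=WA^{-N}$ and $\|Z-I\|\leq\pi/N\leq\eps/3$. As $A$ is unitary, the conjugates $Z_j=A^{j-N}ZA^{N-j}$ are also within $\eps/3$ of $I$. They satisfy
$$
(Z_NA)\cdots(Z_1A)=Z^NA^N=W.
$$
By Lemma \ref{pert}(a), some $\phi\in\mathcal W$ fixes the orbit of $q$ pointwise, has derivative $Z_jAA_j^{-1}$ at $f^{jr}(q)$ for $1\leq j\leq N$, and has derivative $I$ at the other points of the orbit. Passing from $f$ to $\phi\circ f$ replaces each $A_j$ by $Z_jA$ and leaves $P$ unchanged. Therefore
$$
D(\phi\circ f)^\tau(q)=PW=K_1(\Delta J)K_1^{-1}.
$$
Here $K_1$ is a change of frame and $\Delta J(x,y)=(-\Sigma y,\Sigma^{-1}x)$. So $q$ is a quarter turn of $\phi\circ f$, with stretch $\Sigma=\diag(\sigma_1(P),\dots,\sigma_n(P))$.

\medskip
\noindent{\it Step 2: the orbits.}
By hypothesis, $V$ contains a transverse homoclinic point $z$ of the orbit of $p$. The orbits of $p$ and $z$ form a compact hyperbolic set $\Gamma_0$. The maximal invariant set $\Gamma$ in a small compact neighborhood of $\Gamma_0$ is also hyperbolic. Its unstable bundle $E^u$ is continuous and has dimension $n$.

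Choose $a_m,b_m\to\infty$ with $f^{-a_m}(z)\to p$ and $f^{b_m}(z)\to p$, and put $\tau_m=a_m+b_m$. For large $m$, the Anosov closing lemma \cite[Theorem 6.4.15]{KH} gives $q_m\in\Gamma$ such that
\begin{equation}\label{shadow}
f^{\tau_m}(q_m)=q_m\qquad\text{and}\qquad\max_{-a_m\leq i<b_m}d\big(f^i(q_m),f^i(z)\big)\to0.
\end{equation}
In particular, $q_m\in V$ for large $m$. Since $z$ is non-periodic and isolated in $\Gamma_0$, the only index $i$ in this range with $f^i(q_m)$ near $z$ is $i=0$. So the period of $q_m$ is exactly $\tau_m$.

Apply Step 1 to $q_m$, obtaining $\phi_m$, $P_m$ and $\Sigma_m$. By the hyperbolicity of $\Gamma$, the least expansion of $P_m$ on the $n$-dimensional space $E^u(f^{Nr}(q_m))$ tends to infinity. Hence $\min\Sigma_m=\sigma_n(P_m)\to\infty$. The Jacobian of $P_m$ on that space is at most $\det\Sigma_m$. Thus, with $\psi=\log|\det(Df|E^u)|$,
$$
\frac1{\tau_m}\log\det\Sigma_m\geq\frac1{\tau_m}\sum_{i=Nr}^{\tau_m-1}\psi(f^i(q_m)).
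$$
By \eqref{shadow}, the uniform measures on the orbits of $q_m$ converge to the uniform measure on the orbit of $p$. Since $\psi$ is continuous on $\Gamma$ and $Nr$ is fixed, the right-hand side tends to the average of $\psi$ over the orbit of $p$, which is $S(p,f)$. \qed

\section{Products of standard maps and proof of Proposition \ref{snake}}\label{s.snake}

The only horseshoe we have to construct lies in the plane. We use the contraction argument of \cite{AA}.

\begin{lemma}\label{standard}
For $\kappa\geq16\pi$, the diffeomorphism $F_\kappa(x,w)=(\kappa\sin x-w,\ x)$ of $\R^2$ has a basic hyperbolic set of entropy at least $\log(\kappa/16\pi)$.
\end{lemma}

\begin{proof}
Let $k=\lfloor\kappa/8\pi\rfloor\geq\kappa/16\pi$. Let $X$ be the union of the intervals $I_a=[2\pi a-\frac\pi6,\,2\pi a+\frac\pi6]$ for $a=0,\dots,k-1$. On $X$ we have $|x|<\kappa/4$. The orbits of $F_\kappa$ are the sequences $(x_j,x_{j-1})_{j\in\Z}$ with $x_{j-1}+x_{j+1}=\kappa\sin x_j$. Fix an itinerary $(a_j)\in\{0,\dots,k-1\}^{\Z}$. For $x_j\in I_{a_j}$, the orbit equation is equivalent to
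$$
x_j=2\pi a_j+\arcsin\frac{x_{j-1}+x_{j+1}}{\kappa}\qquad(j\in\Z).
$$
The argument of $\arcsin$ lies in $(-\frac12,\frac12)$. So the right-hand side maps $\prod_jI_{a_j}$ into itself, with Lipschitz constant at most $4/(\sqrt3\,\kappa)<1$ in the supremum metric. Each itinerary therefore belongs to exactly one orbit, and this orbit stays in the interior of $X\times X$. Hence the maximal invariant set $\Lambda_\kappa$ of $X\times X$ lies in that interior, and the itinerary map conjugates it to the full shift on $k$ symbols.

On $\Lambda_\kappa$, the derivative and its inverse have the forms $(u,v)\mapsto(tu-v,\,u)$ and $(u,v)\mapsto(v,\,tv-u)$, with $t=\kappa\cos x\geq3$. The first sends the cone $|u|\geq|v|$ into the cone $|u|\geq2|v|$ and at least doubles the maximum norm of its vectors. The second does the same with $u$ and $v$ exchanged. By the cone criterion, $\Lambda_\kappa$ is hyperbolic.
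\end{proof}

\begin{proof}[Proof of Proposition \ref{snake}]
Take $\eps$ from Lemma \ref{pert} and put $c=\eps/16\pi$. Let $q$ be the quarter turn. We work in an adapted chart at $q$ in which $Dg^\tau(0)(x,y)=(-\Sigma y,\Sigma^{-1}x)$. Fix $\rho$ so small that Lemma \ref{pert}(b) applies, that the closures of $B=B_{3\rho},\,g(B),\dots,g^{\tau-1}(B)$ are disjoint, and that $g^\tau(B)$ lies in the chart. With $\theta_s$ given by that lemma, put $g_s=g\circ\theta_s$. As $\theta_s$ is supported in $B$, we have $g_s^\tau=g^\tau\circ\theta_s$ on $B$.

Let $\Theta(x,y)=(x,\,y-\eps\sin x)$. For $|z|<\rho/s$ we have $\theta_s(sz)=s\Theta(z)$, so the rescaled return map is
$$
\Phi_s(z):=s^{-1}g_s^\tau(sz)=s^{-1}g^\tau(s\Theta(z)).
$$
The map $g^\tau$ is $C^1$ and fixes $0$. Hence, as $s\to0$, the maps $\Phi_s$ converge in the $C^1$ sense on compact sets to
$$
\Phi=Dg^\tau(0)\circ\Theta\colon\ (x,y)\mapsto(\eps\Sigma\sin x-\Sigma y,\ \Sigma^{-1}x).
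$$
In the coordinates $x$ and $w=\Sigma y$, this is the product $F_{\eps\sigma_1}\times\dots\times F_{\eps\sigma_n}$, and each $\eps\sigma_i$ is at least $16\pi$. The product of the sets given by Lemma \ref{standard} is a basic hyperbolic set of $\Phi$, with entropy at least
$$
\sum_{i=1}^n\log\frac{\eps\sigma_i}{16\pi}=\log\det(c\Sigma).
$$

By structural stability, for small $s$ the map $\Phi_s$ has a basic hyperbolic set $\Lambda_s$ with the same entropy, inside a compact set independent of $s$. How small $s$ must be depends on $g$ and $q$, but this is harmless, because $\theta_s\in\mathcal W$ for every $s$. Taking $s$ smaller if necessary, $s\Lambda_s$ is a basic hyperbolic set of $g_s^\tau$ contained in $B$. Its iterates $g_s^i(s\Lambda_s)$, $0\leq i<\tau$, lie in the disjoint open sets $g^i(B)$. Their union is thus a basic hyperbolic set of $g_s$, with entropy at least $\frac1\tau\log\det(c\Sigma)$. Take $\theta=\theta_s$.
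\end{proof}

\end{document}
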